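# LaVictoire's random L¹ ergodic theorem by direct truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Select each positive integer $n$ independently with probability $n^{-\alpha}$, where $0<\alpha<1/2$. LaVictoire proved that the resulting sequence is almost surely universally $L^1$-good. We deduce this from Birkhoff's theorem by one truncation and one second-moment computation, in the style of Etemadi's proof of the strong law of large numbers. The proof needs no Calderón–Zygmund decomposition, transference, Fourier analysis, maximal inequality for the sparse averages, or prior convergence theorem on a dense class.

## 1. Introduction

Fix $0<\alpha<1/2$. Let $\xi_1,\xi_2,\dots$ be independent $\{0,1\}$-valued random variables on $(\Omega,\mathbb P)$ with $\mathbb P(\xi_n=1)=n^{-\alpha}$. Let $n_1<n_2<\cdots$ enumerate $\{n:\xi_n=1\}$.

A *system* is a $\sigma$-finite measure space $(X,m)$ with a measure-preserving map $T$, not necessarily invertible. Write
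$$
T^nf=f\circ T^n,\qquad M_Nf=\frac1N\sum_{n=1}^N T^nf .
$$

**Theorem** (LaVictoire [10]). *There is a set $\Omega'\subset\Omega$ of probability 1 such that, for every $\omega\in\Omega'$, every system and every $f\in L^1(X)$,*
$$
\lim_{K\to\infty}\frac1K\sum_{k=1}^K f(T^{n_k}x)=\lim_{N\to\infty}M_Nf(x)\qquad\text{for almost every }x.
$$

This contains Theorem 1.1 of [10], which asserts that the limit on the left exists when $X$ is a probability space.

### Previous results and proofs

Bourgain [1] proved convergence along these sequences, and along much sparser random ones, for $f\in L^p$ with $p>1$. The case $p=1$ is more delicate: Buczolich and Mauldin [2] showed that $L^1$ convergence fails along the squares.

LaVictoire's proof adapts a method of Urban and Zienkiewicz [12], which goes back to Fefferman [8] and Christ [5]. It uses Bourgain's theorem to get convergence on a dense class, and so reduces the problem to a weak $(1,1)$ maximal inequality. That inequality is transferred to $\mathbb Z$. It is then proved from a correlation estimate by a Calderón–Zygmund decomposition, whose bad part is split again by scale and by height.

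There are several later developments.

- Christ [6] proved weak $(1,1)$ bounds for certain sparse deterministic sequences, using Fourier estimates.
- Krause and Sun [9] reproved the theorem in a framework that also gives jump, variation and oscillation estimates along lacunary times, and covers $\lfloor n^c\rfloor$ for $1<c<7/6$.
- Cadilhac, Le Merdy and Zadeh [4] proved a noncommutative version.
- Burstein, Catani and Krause [3] settled the endpoint $\alpha=1/2$. That case is not part of LaVictoire's theorem and is not treated here.

Each of [3, 4, 9, 10] proves a weak-type inequality on $\mathbb Z$ by a Calderón–Zygmund argument and then transfers it.

### What is new

The contribution of this paper is the proof. We work on $X$ itself, and at time $N$ we replace $f\ge0$ by
$$
g_N=f\cdot\mathbf 1\{f\le N^{1-\alpha}\ \text{ and }\ M_Nf\le N^{\delta}\},\tag{1}
$$
where $\delta>0$ is small. The first condition controls the diagonal terms of a second moment. The second controls the off-diagonal terms, and it replaces the whole Calderón–Zygmund argument.

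Both thresholds tend to infinity, and along almost every orbit the truncation eventually changes no selected term. So we obtain convergence for $f$ directly, and Bourgain's theorem is not needed either. To my knowledge this argument is new.

Several ingredients are borrowed. The correlation estimate in Section 2, with its splitting into two independent families, is a weighted form of [10, Lemma 4.1]. We prove it in full. The cutoff in height and the separation of diagonal from off-diagonal terms appear in [10, 12]. The scheme of truncating, summing variances along geometric times and filling the gaps by positivity is Etemadi's [7].

Besides basic measure theory, the proof uses two textbook results.

- **Birkhoff's theorem** [13, Theorem 1.14]. In any system, if $f\in L^1$, then $M_Nf$ converges almost everywhere to a finite limit $f^*$. For $f\ge 0$, Fatou's lemma gives $\int f^*\le\int f$.
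- **Kolmogorov's strong law** [11, Chapter IV, §3]. If the $Z_n$ are independent, $0<b_n\uparrow\infty$ and $\sum_n b_n^{-2}\operatorname{Var}Z_n<\infty$, then $b_N^{-1}\sum_{n\le N}(Z_n-\mathbb EZ_n)\to0$ almost surely.

## 2. The random input

Put
$$
\eta_n=n^\alpha\xi_n-1,\qquad \beta_N=\sum_{n=1}^N n^{-\alpha}\sim\frac{N^{1-\alpha}}{1-\alpha},\qquad \delta=\frac{1-2\alpha}{6}>0 .
$$

**Lemma.** *Almost surely,*
$$
\sum_{n=1}^N\xi_n\sim\beta_N,\tag{2}
$$
*and there is a finite $C=C(\omega)$ such that*
$$
\Big|\sum_{n=1}^{N-h}\eta_n\eta_{n+h}\Big|\le CN^{1-2\delta}\qquad\text{for all }1\le h<N.\tag{3}
$$

*Proof.* Kolmogorov's strong law with $b_n=n^{1-\alpha}$ gives (2), since $\sum n^{\alpha-2}<\infty$.

For (3), note that $\mathbb E\eta_n=0$, $|\eta_n|\le n^\alpha$ and $\mathbb E\eta_n^2\le n^\alpha$. Fix $1\le h<N$ and set
$$
Y_n=N^{-1/2-\alpha}\eta_n\eta_{n+h}\qquad(1\le n\le N-h).
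$$
Then $\mathbb EY_n=0$, $|Y_n|\le N^{\alpha-1/2}\le 1$ and $\mathbb EY_n^2\le1/N$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\mathbb Ee^{\pm Y_n}\le1+1/N$.

Split the indices $n$ into two classes according to the parity of $\lfloor n/h\rfloor$. Within a class the pairs $\{n,n+h\}$ are disjoint, so the $Y_n$ are independent. The sum $Z$ of the $Y_n$ over either class therefore satisfies $\mathbb Ee^{\pm Z}\le(1+1/N)^N\le e$. By Markov's inequality,
$$
\mathbb P(|Z|>3\log N)\le 2eN^{-3}.
$$
This is summable over both classes and all pairs $h<N$. By Borel–Cantelli, almost surely, for all large $N$ and all $h<N$, the left side of (3) is at most
$$
6N^{1/2+\alpha}\log N=6N^{1-3\delta}\log N .
$$
This implies (3). ∎

Let $\Omega'$ be the event on which (2) and (3) hold. It does not depend on the system or on $f$.

## 3. Proof of the theorem

Fix $\omega\in\Omega'$. The rest of the argument is deterministic. By linearity we may assume that $0\le f<\infty$ everywhere. Define the weighted averages
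$$
W_Nf=\frac1N\sum_{n=1}^Nn^\alpha\xi_n\,T^nf,\qquad\text{so that}\qquad W_Nf-M_Nf=\frac1N\sum_{n=1}^N\eta_n\,T^nf .
$$
Fix $\rho>1$, let $N_j=\lfloor\rho^j\rfloor$ for $j\ge0$, and define $g_N$ by (1). Constants $C$ depend only on $\alpha$, $\omega$ and $\rho$.

### Step 1. The second moment

The function $g_N$ is bounded and integrable, so it lies in $L^2$. Expanding the square and using the invariance of $m$,
$$
\|W_Ng_N-M_Ng_N\|_2^2=\frac1{N^2}\sum_{n=1}^N\eta_n^2\int g_N^2+\frac2{N^2}\sum_{h=1}^{N-1}\Big(\sum_{n=1}^{N-h}\eta_n\eta_{n+h}\Big)\int g_N\,T^hg_N .
$$
By (2), $\sum_{n\le N}\eta_n^2\le N+N^{2\alpha}\sum_{n\le N}\xi_n\le CN^{1+\alpha}$. Together with (3) and $0\le g_N\le f$, this gives
$$
\begin{aligned}
\|W_Ng_N-M_Ng_N\|_2^2
&\le \frac{C}{N^{1-\alpha}}\int g_N^2+\frac{C}{N^{2\delta}}\int g_N\,M_Nf\\
&\le C\int f\cdot\Big(\frac{f}{N^{1-\alpha}}\,\mathbf 1\{f\le N^{1-\alpha}\}+N^{-\delta}\Big).
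\end{aligned}
$$
The last line uses the two conditions in (1), one for each term.

Now sum over $N=N_j$. Since $\rho^j/2\le N_j\le\rho^j$, at every point of $X$ each term in the parentheses is dominated by a geometric series with sum at most $C$. Hence
$$
\int\sum_{j\ge0}\big|W_{N_j}g_{N_j}-M_{N_j}g_{N_j}\big|^2\le C\|f\|_1 .\tag{4}
$$
In particular, $W_{N_j}g_{N_j}-M_{N_j}g_{N_j}\to0$ almost everywhere.

### Step 2. Removing the truncation

Taking $N=n_k$ in (2) gives $n_k^{1-\alpha}\ge k/C$. Therefore
$$
\sum_{k\ge1}m\{T^{n_k}f>n_k^{1-\alpha}\}\le\sum_{k\ge1}m\{Cf>k\}\le C\|f\|_1 .\tag{5}
$$
For almost every $x$, the following two statements hold for all large $N$:
$$
f(T^{n_k}x)\le N^{1-\alpha}\qquad\text{whenever }n_k\le N,\tag{6}
$$
$$
M_Nf(T^nx)\le 2M_{2N}f(x)\le N^\delta\qquad\text{whenever }1\le n\le N.\tag{7}
$$
Indeed, (5) and Borel–Cantelli give $f(T^{n_k}x)\le n_k^{1-\alpha}$ for all but finitely many $k$, and the finitely many exceptional values are eventually below $N^{1-\alpha}$. This proves (6). In (7), the first inequality holds because $f\ge 0$, and the second because $M_{2N}f(x)$ converges.

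By (6) and (7), $g_N(T^{n_k}x)=f(T^{n_k}x)$ whenever $n_k\le N$. Thus, for almost every $x$,
$$
W_Ng_N(x)=W_Nf(x)\qquad\text{for all large }N.\tag{8}
$$

Next fix $L\in\mathbb N$. If (7) holds and $N^{1-\alpha}\ge L$, then
$$
0\le M_N(f-g_N)(x)\le M_N\big(f\mathbf 1\{f>L\}\big)(x).
$$
Birkhoff's theorem therefore gives
$$
\int\limsup_{N\to\infty}M_N(f-g_N)\le\int\big(f\mathbf 1\{f>L\}\big)^*\le\int_{\{f>L\}}f .
$$
The right side tends to $0$ as $L\to\infty$, so $M_Ng_N\to f^*$ almost everywhere. Combining this with Step 1 and (8), we obtain
$$
W_{N_j}f\to f^*\qquad\text{almost everywhere.}
$$

### Step 3. Filling the gaps and removing the weights

For $N_j\le N\le N_{j+1}$, positivity gives
$$
\frac{N_j}{N_{j+1}}\,W_{N_j}f\le W_Nf\le\frac{N_{j+1}}{N_j}\,W_{N_{j+1}}f .\tag{9}
$$
So, almost everywhere, all limit points of $W_Nf$ lie in $[\rho^{-1}f^*,\rho f^*]$. Letting $\rho\downarrow1$ along a sequence shows that $W_Nf\to f^*$ almost everywhere.

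Finally, summation by parts gives
$$
\sum_{n=1}^N\xi_n\,T^nf=\sum_{n=1}^{N-1}n\big(n^{-\alpha}-(n+1)^{-\alpha}\big)\,W_nf+N^{1-\alpha}\,W_Nf .\tag{10}
$$
The coefficients on the right are nonnegative and sum to $\beta_N\to\infty$. For $N>n$, the coefficient of $W_nf$ does not depend on $N$. Hence
$$
\frac1{\beta_N}\sum_{n=1}^N\xi_n\,T^nf\to f^*\qquad\text{almost everywhere.}
$$
Take $N=n_K$. Since $\beta_{n_K}\sim K$ by (2), the theorem follows. ∎

## 4. The maximal inequality as a by-product

The proof above is complete. Its estimates also recover the weak $(1,1)$ inequality of [10], if we add the classical maximal ergodic inequality $m\{\sup_NM_N|f|>\lambda\}\le\|f\|_1/\lambda$.

**Corollary.** *For each $\omega\in\Omega'$ there is $C<\infty$ such that, for every system, every $f\in L^1$ and every $\lambda>0$,*
$$
m\Big\{\sup_K\Big|\frac1K\sum_{k=1}^KT^{n_k}f\Big|>\lambda\Big\}\le\frac C\lambda\|f\|_1 .
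$$

*Proof.* Let $f\ge0$ and take $\rho=2$. By the maximal ergodic inequality, (5) and (4), the set
$$
E=\Big\{\sup_NM_Nf>\tfrac12\Big\}\ \cup\ \bigcup_k\big\{T^{n_k}f>n_k^{1-\alpha}\big\}\ \cup\ \Big\{\sup_j\big|W_{2^j}g_{2^j}-M_{2^j}g_{2^j}\big|>1\Big\}
$$
has measure at most $C\|f\|_1$. Outside $E$, (6) and (7) hold for every $N$, so
$$
W_{2^j}f=W_{2^j}g_{2^j}\le M_{2^j}f+1\le\tfrac32\qquad\text{for all }j.
$$
By (9), $W_Nf\le3$ outside $E$ for all $N$. By (10), outside $E$ we then have
$$
\sup_K\frac1K\sum_{k=1}^KT^{n_k}f\le C_0:=3\sup_K\frac{\beta_{n_K}}K<\infty .
$$
For general $f$ and $\lambda$, apply this to $C_0|f|/\lambda$. ∎
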